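\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\Tr{{\rm Tr}\,}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\bt{{\bf t}}
\newcommand\bbt{{\bf \bar t}}
\newcommand\ba{{\bf a}}
\newcommand\bb{{\bf b}}
\newcommand\sv{\mathsf v}
\newcommand\su{\mathsf u}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}[section]
\newtheorem*{eid}{Eidelheit's theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{Universal hypergeometric tau-functions and minimal matrix models}
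\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the skew Schur function expansion and the matrix integral description of the nested hypergeometric tau-functions to general solutions of the 2D Toda hierarchy. Every non-zero tau-function is a shift of one explicit hypergeometric tau-function, hence is nested of depth two. For any depth and any weights, the known chains of matrix integrals can be replaced by a convergent integral over a single complex matrix with Gaussian interaction. When all times are required to couple algebraically to the integration variables, we find the exact minimal number of variables for non-degenerate weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hypergeometric tau-functions \cite{KMMM,OS} are the solutions of the 2D Toda hierarchy with a diagonal expansion in Schur functions. They count branched covers of the sphere \cite{O,GPH}, and many of them are matrix integrals \cite{Orlov,AC}. Alexandrov \cite{A} enlarged this family by alternating $m+1$ diagonal group elements with $m$ vertex operators. We call $m$ the depth. The resulting \emph{nested hypergeometric tau-functions} include the skew ones of \cite{MMM} and have an expansion in skew Schur functions \cite[Theorem 1]{A}. If all the weight generating functions are of the form
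\be\label{G}
G(z)=\frac{\prod_{i=1}^p(1+u_iz)}{\prod_{i=1}^q(1+v_iz)}\,e^{wz},\qquad u_i,v_i\neq0,
\ee
they are described by chains of formal matrix integrals \cite[Proposition 4.1]{A}. Such a chain contains a complex matrix of size $1/u_i$ for each $u_i$, two unitary matrices of size $1/v_i$ for each $v_i$, and a normal matrix for $w$. Its length grows with the depth and with the degrees of the weights, and it is noted in \cite{A} that simpler models sometimes exist.

In this paper we determine how far these two descriptions extend and how short they can be made. First we remove the hypothesis from the skew Schur expansion. We give one explicit weight such that \emph{every} non-zero tau-function of the 2D Toda hierarchy equals
\be\label{intro1}
\sum_{\lambda,\mu,\nu}s_\mu(\bt)\,s_{\lambda/\mu}(\ba)\,c_nr_{\lambda,n}\,s_{\lambda/\nu}(\bb)\,s_\nu(\bbt)
\ee
for suitable numerical sequences $\ba,\bb$, the sums over $\lambda$ being absolutely convergent (Theorem \ref{T1}). Thus all tau-functions are nested hypergeometric of depth two. Depth one is not sufficient. For the semi-infinite lattice we classify the weights with this property (Theorem \ref{T2}). A weight \eqref{G} has it exactly when $|G(k)|\to\infty$ as $k\to+\infty$.

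Next we reduce the chain to one matrix. For any depth and arbitrary weights, the part of a nested tau-function supported on partitions with at most $N$ rows is proportional to
\[
\int dZ\,e^{-\Tr ZZ^\dagger}\det A(Z)\det\theta(Z^\dagger)\exp\sum_{k\ge1}\Tr\Big(t_{m+1,k}Z^k+\sum_{j=1}^mt_{j,k}Z^{k\omega_j}+t_{0,k}Z^{\dagger k}\Big)
\]
(Theorem \ref{T3}). Here $Z$ is a complex $N\times N$ matrix, $\theta$ is a fixed theta function, $\omega_j$ are fixed irrational numbers, and $A$ is an entire function independent of the times. Every coefficient of this series is an absolutely convergent integral. The same formula without the $\omega_j$ terms represents an arbitrary tau-function that does not vanish at the origin.

The irrational exponents are unavoidable. If all times couple to rational functions of the integration variables, as they do in \cite{A}, then for non-degenerate weights the least possible number of variables is exactly $(m+2)N$, whatever the degrees of the weights (Theorem \ref{T4}).

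The closest earlier result on universality is a remark of Orlov and Shiota \cite{OSh}. As in the classical moment problem \cite{Boas}, any bimoments can be produced by a normal matrix model with a suitable smooth interaction $V(z,\bar z)$. In Theorem \ref{T3} the interaction is Gaussian, and only a holomorphic factor is free. Bertola and Harnad \cite{BH} found a one-matrix model with an external field for rational weights, in the case $m=0$ with one set of times specialized. Chains for $\beta$-deformations are studied in \cite{LWYZ}. The kernels in the first part of Theorem \ref{T4} are the generalized interactions of \cite{Orlov,OSh}, so the new part of that theorem is the lower bound. The successive approximations behind Theorem \ref{T1} are in the spirit of Birkhoff's universal entire functions \cite{Bir}, although here the representation is exact.

The results have the following limits. The data $\ba$, $\bb$ and $A$ come from infinite procedures, not from closed formulas. All identities are identities of formal series in the times. The weight in Theorem \ref{T1} is not of the form \eqref{G}. We show that the Hurwitz weight cannot replace it on the full lattice, but we do not know whether some rational weight can.

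\subsection{Organization of the paper}
Section \ref{S2} fixes the notation. The skew Schur expansion of a general tau-function is obtained in Section \ref{S3}. Section \ref{S4} contains the one-matrix model and the bound on the number of variables. In Section \ref{S5} we specialize to Hurwitz numbers and to the examples of \cite{A}.

\section{Free fermions and tau-functions}\label{S2}

In this section, we collect the known facts used below. Proofs can be found in \cite{Mac,AZ,A}.

A partition $\lambda$ and a charge $n\in\Z$ define a Maya diagram $S=\{\lambda_i-i+n:i\geq1\}$ and a vector $|S\rangle=|\lambda,n\rangle$ of an orthonormal basis of the Fock space. We fix the signs by
\[
\psi_k|S\rangle=(-1)^{\#\{l\in S:\,l>k\}}|S\cup\{k\}\rangle\quad(k\notin S),\qquad \psi_k|S\rangle=0\quad(k\in S).
\]
The operator $\psi_k^*$ is the transpose of $\psi_k$. Put $\gamma_\pm(\bt)=\exp\sum_{k>0}t_kJ_{\pm k}$, where $J_k=\sum_l\psi_l\psi^*_{l+k}$. Define $h_k(\bt)$ and $e_k(\bt)$ by
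\[
e^{\sum t_kz^k}=\sum_k h_kz^k=\Big(\sum_k e_k(-z)^k\Big)^{-1}.
\]
If $S$ and $T$ correspond to $(\mu,n)$ and $(\lambda,n)$, the Jacobi--Trudi formulas read
\be\label{JT}
\langle S|\gamma_+(\bt)|T\rangle=\langle T|\gamma_-(\bt)|S\rangle=s_{\lambda/\mu}(\bt)=\det(h_{k-l})_{k\in T,\,l\in S}=\det(e_{l-k})_{k\notin T,\,l\notin S}.
\ee
Both determinants are finite: one keeps only the indices in an interval outside of which $S$ and $T$ agree with the vacuum diagram $\Z_{<0}$.

A tau-function of the 2D Toda hierarchy is a sequence of formal series
\be\label{tau}
\tau_n(\bt,\bbt)=\sum_{\mu,\nu}\langle\mu,n|g|\nu,n\rangle\, s_\mu(\bt)s_\nu(\bbt),\qquad n\in\Z,
\ee
where $g$ is a charge-preserving matrix satisfying the fermionic form of the Hirota equations,
\be\label{bil}
\sum_k\psi_kg\otimes\psi_k^*g=\sum_kg\psi_k\otimes g\psi_k^*.
\ee
Every matrix element of \eqref{bil} is a finite sum. We do not assume that $g$ is invertible.

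Let $\Gamma_+(\bt)=(h_{j-i}(\bt))_{i,j\ge0}$ and let $\Gamma_-$ be its transpose. Any matrix $M=(M_{ij})_{i,j\geq0}$ defines a tau-function of the semi-infinite lattice \cite{Tak},
\be\label{semi}
\tau_N[M]=\sum_{\ell(\mu),\ell(\nu)\le N}\det\big(M_{\mu_a+N-a,\,\nu_b+N-b}\big)_{a,b=1}^N\, s_\mu(\bt)s_\nu(\bbt)=\det\big(\Gamma_+(\bt)M\Gamma_-(\bbt)\big)_{0\le i,j<N}.
\ee
If $\tau_0(0,0)=1$ in \eqref{tau}, then by Wick's theorem the terms of $\tau_N$ with $\ell(\mu),\ell(\nu)\le N$ add up to $\tau_N[M]$, where $M_{ij}=\langle0|\psi_i^*g\psi_j|0\rangle$.

Non-zero numbers $d_k$, $k\in\Z$, define a diagonal group element $O|S\rangle=\rho(S)|S\rangle$, where
\be\label{rho}
\rho(S)=\prod_{k\in S,\,k\ge0}d_k\prod_{k\notin S,\,k<0}d_k^{-1}=c_nr_{\lambda,n},\qquad r_{\lambda,n}=\prod_{(i,j)\in\lambda}G(n+j-i).
\ee
Here $G(k)=d_k/d_{k-1}$ is the weight generating function and $c_n$ is the value of $\rho$ at $(\emptyset,n)$.

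Take diagonal elements $O_0,\dots,O_m$ and signs $\sigma_1,\dots,\sigma_m$. Set $\sigma_0=-$, $\sigma_{m+1}=+$ and $\lambda_{-1}=\lambda_{m+1}=\emptyset$. Put $(j^+,j^-)=(j,j-1)$ if $\sigma_j=-$, and $(j^+,j^-)=(j-1,j)$ if $\sigma_j=+$. The nested hypergeometric tau-function and its expansion \cite[Theorem 1]{A} are
\be\label{nest}
\begin{split}
\tau^{m,\sigma}_n&=\langle n|\gamma_+(\bt_{m+1})\,O_m\,\gamma_{\sigma_m}(\bt_m)\cdots O_1\,\gamma_{\sigma_1}(\bt_1)\,O_0\,\gamma_-(\bt_0)|n\rangle\\
&=\sum_{\lambda_0,\dots,\lambda_m}\ \prod_{j=0}^m c_n^{(j)}r^{(j)}_{\lambda_j,n}\prod_{j=0}^{m+1}s_{\lambda_{j^+}/\lambda_{j^-}}(\bt_j).
\end{split}
\ee

The matrix models of \cite{A} compute this sum with bounds on the lengths of the partitions. For ${\bf N}=(N_0,\dots,N_m)$ we denote by $\tau_n^{[{\bf N}]}$ the part of \eqref{nest} with $\ell(\lambda_j)\le N_j$. We write $\tau_n^{[N]}$ if all $N_j=N$. The terms omitted from $\tau_n^{[N]}$ have degree at least $2N+2$, where $\deg t_{j,k}=k$. Up to a constant factor, $\tau_n^{[{\bf N}]}$ involves only the values $G_j(k)$ with $k>n-N_j$. Zeros and poles of $G_j$ at smaller integers are therefore allowed.

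\section{Universal hypergeometric tau-functions}\label{S3}

In this section, we prove that the nested family of depth two contains all non-zero tau-functions. We then classify the weights that play the same role for the semi-infinite lattice.

\subsection{The universal weight}

Fix a diagonal element $O$. For sequences $\ba,\bb$ of complex numbers and Maya diagrams $S,S',T$ put
\[
F_{S,S'}(T)=\langle S|\gamma_+(\ba)|T\rangle\,\rho(T)\,\langle T|\gamma_-(\bb)|S'\rangle .
\]

\begin{definition}
Suppose that $\sum_T|F_{S,S'}(T)|<\infty$ for all $S,S'$. Let $g(\ba,\bb)$ be the matrix with entries $\sum_TF_{S,S'}(T)$. The corresponding series \eqref{tau} is called a \emph{shift} of the hypergeometric tau-function of $O$.
\end{definition}

By \eqref{JT} a shift is given by \eqref{intro1}. It is the expansion of $\sum_\lambda c_nr_{\lambda,n}s_\lambda(\bt+\ba)s_\lambda(\bbt+\bb)$. It is also the nested tau-function \eqref{nest} with $m=2$, $(\sigma_2,\sigma_1)=(+,-)$, $O_2=O_0=1$, $\bt_2=\ba$ and $\bt_1=\bb$.

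Let us enumerate the integers as $k_1,k_2,\dots$. If $r=4^l$ with $l\ge1$, put $k_r=(-1)^l4r$. Otherwise let $k_r$ be the unused integer of least absolute value, the positive one in case of a tie. Then $|k_r|\le4r$ for all $r$, and
\be\label{record}
|k_r|\le s\qquad\text{whenever } r<s=4^l.
\ee
Define $O$ by
\be\label{univ}
d_{k_r}=\eta_r\ \text{ if }k_r\ge0,\qquad d_{k_r}=\eta_r^{-1}\ \text{ if }k_r<0,\qquad \eta_r=e^{-(r!)^2}.
\ee
Thus $\rho(T)$ is the product of the $\eta_r$ over all $r$ such that $T$ differs from $\Z_{<0}$ at $k_r$.

\begin{theorem}\label{T1}
Every non-zero tau-function of the 2D Toda hierarchy is a shift of the hypergeometric tau-function with the weight \eqref{univ}. In particular, it is a nested hypergeometric tau-function with $m=2$.
\end{theorem}

The depth cannot be lowered. For $m\le1$, expansion \eqref{nest} shows that one of $\tau_n(\bt,0)$ and $\tau_n(0,\bbt)$ is constant. This fails for the tau-function $\exp(t_1+\bar t_1+\sum kt_k\bar t_k)$.

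The proof has two ingredients. Any two solutions of \eqref{bil} on a finite window are connected by elementary moves. Each such move can be imitated by changing only very high times in $\ba$ and $\bb$.

\subsection{Finite windows}

For a finite interval $I\subset\Z$, let $\mathcal M_I$ be the set of diagrams that contain all integers below $I$ and none above $I$. Let $\mathcal H_I$ be the span of the corresponding vectors, and let $g_I\in\End\mathcal H_I$ be the corresponding block of $g$. Between such vectors only the terms $k\in I$ contribute to \eqref{bil}. Hence $g_I$ is zero or belongs to the set $\mathcal C_I$ of non-zero charge-preserving solutions of \eqref{bil} in $\End\mathcal H_I$, with the sums taken over $I$.

Let $\bar I$ be a second copy of $I$. For $X\in\End\mathcal H_I$ of parity $|X|$ put
\[
\Psi_iX=\psi_iX,\quad\Psi^*_iX=\psi_i^*X,\quad\Psi_{\bar j}X=(-1)^{|X|}X\psi_j,\quad\Psi^*_{\bar j}X=-(-1)^{|X|}X\psi_j^*.
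\]
These operators satisfy the canonical anticommutation relations. They identify $\End\mathcal H_I$ with $\bigwedge V_I$, where $V_I$ has a basis $\sv_\alpha$, $\alpha\in I\sqcup\bar I$. Up to a sign, $|S\rangle\langle S'|$ is the product of the $\sv_i$ with $i\in S\cap I$ and the $\sv_{\bar j}$ with $j\in I\setminus S'$.

Equation \eqref{bil} becomes the Pl\"ucker relation $\sum_\alpha\Psi_\alpha g\otimes\Psi_\alpha^*g=0$. So $\mathcal C_I$ is the set of non-zero decomposable vectors of degree $|I|$, and $\SL(V_I)$ acts on it transitively.

By a \emph{move} of the first or second kind we mean, respectively,
\be\label{move}
g\mapsto g+x\,\psi_ig\psi_j^*\qquad\text{or}\qquad g\mapsto g+x\,\psi_i^*g\psi_j,\qquad x\in\C.
\ee
For $i,j\in I$ the moves commute with $g\mapsto g_I$. They act as the transvections $1-xE_{i\bar j}$ and $1-xE_{\bar ji}$ of $V_I$, where $E_{\alpha\beta}$ is the matrix unit taking $\sv_\beta$ to $\sv_\alpha$. For distinct $\alpha,\beta,\gamma$ we have
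\be\label{comm}
(1+xE_{\alpha\beta})(1+yE_{\beta\gamma})(1-xE_{\alpha\beta})(1-yE_{\beta\gamma})=1+xyE_{\alpha\gamma}.
\ee
Therefore every transvection $1+xE_{\alpha\gamma}$ is a move or a product of four moves, and the moves generate $\SL(V_I)$.

Now let $J=I\cup\{k\}$ be a larger interval. A move with $i,j\in I$ is called \emph{inner}. A move with $i,j\in J$ and $k\in\{i,j\}$ is called \emph{free} if it is of the first kind and $k$ is above $I$, or of the second kind and $k$ is below $I$. In a free move, the fermion with index $k$ annihilates the adjacent vector $\langle S|$ or $|S'\rangle$ for all $S,S'\in\mathcal M_I$. The \emph{cost} of a sequence of inner and free moves is the sum of $|x|$ over the inner ones.

\begin{lemma}\label{Lmoves}
Let $X\in\mathcal C_I$ and $\epsilon>0$. There is a neighbourhood $\mathcal U$ of $X$ in $\mathcal C_I$ with the following property. If $g,g'\in\mathcal C_J$, $g_I\in\mathcal U$ and $g'_I=X$, then $g$ can be taken to $g'$ by a finite sequence of inner and free moves of cost less than $\epsilon$.
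\end{lemma}

\begin{proof}
The orbit map of $\SL(V_I)$ is open. By Gaussian elimination, an element of $\SL(V_I)$ close to the identity is a product of a bounded number of transvections with small parameters. By \eqref{comm} with $|x|=|y|$, it is a product of inner moves of small cost. So for a small $\mathcal U$ we can achieve $g_I=X$ at a cost less than $\epsilon/2$.

Put $(\sv_+,\sv_-)=(\sv_k,\sv_{\bar k})$ if $k$ is above $I$, and $(\sv_+,\sv_-)=(\sv_{\bar k},\sv_k)$ otherwise. Then $g_I$ is the component of $g$ that contains $\sv_-$ and does not contain $\sv_+$. Consider the transvections
\be\label{cheap}
1+xE_{+-},\qquad1+xE_{+\alpha},\qquad1+xE_{\alpha-}\qquad(\alpha\in I\sqcup\bar I,\ x\in\C).
\ee
Each of them is either a free move, or the commutator \eqref{comm} of a free move and an inner move whose parameter is as small as we wish. So each has arbitrarily small cost.

A decomposable vector with $g_I=X\ne0$ can be written as
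\[
(\sv_-+\su+x_0\sv_+)\wedge\bigwedge_{r=1}^{|I|}(\su_r+x_r\sv_+),\qquad \su,\su_r\in V_I,
\]
with linearly independent $\su_r$. The first two types in \eqref{cheap} generate all maps $\sv\mapsto\sv+\phi(\sv)\sv_+$, where $\phi$ is a linear form with $\phi(\sv_+)=0$. One such map removes all the $x_r$. The third type then removes $\su$. The result $\sv_-\wedge\su_1\wedge\dots\wedge\su_{|I|}$ depends only on $X$. We apply this reduction to $g$, followed by the inverse of the reduction of $g'$.
\end{proof}

\subsection{Moves from high times}

Call a pair $(\ba,\bb)$ \emph{tame} if $h_k(\ba)$ and $h_k(\bb)$ grow at most exponentially in $k$. Equivalently, the same holds for the $e_k$.

The \emph{rank} of $T$ is the largest $r$ such that $T$ differs from $\Z_{<0}$ at $k_r$; the vacuum has rank zero. There are at most $2^r$ diagrams of rank $r\geq1$. They belong to $\mathcal M_{[-4r,4r]}$ and have $\rho(T)\le\eta_r$. For fixed $S,S'$ the determinants \eqref{JT} then have size $O(r)$, and their entries have indices $O(r)$.

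Suppose that $|h_k(\ba)|,|h_k(\bb)|\le yC_0^{k+1}$ for all $k$ and some $y\ge1$, or that the $e_k$ satisfy this bound. Expanding the determinants, we get
\be\label{est}
\sum_{\operatorname{rank}T=r}|F_{S,S'}(T)|\le\eta_r\,y^{Cr}e^{Cr^2},
\ee
where $C$ depends only on $C_0$, $S$ and $S'$. In particular, $g(\ba,\bb)$ exists for a tame pair, and the seminorms
\[
\|F\|_I=\max_{S,S'\in\mathcal M_I}\sum_T|F_{S,S'}(T)|
\]
are finite.

Moreover, $g(\ba,\bb)$ satisfies \eqref{bil}. Indeed, $g(\ba,\bb)_I$ is the limit of the $I$-blocks of $\gamma_+(\ba)_LO_L\gamma_-(\bb)_L$ as the interval $L$ exhausts $\Z$. On a finite window, the solutions of \eqref{bil} are closed under products and limits.

\begin{lemma}\label{Lreal}
Let $(\ba,\bb)$ be tame, let $g=g(\ba,\bb)$, and let $g\mapsto g+x\phi g\phi'$ be one of the moves \eqref{move}. For infinitely many $s$ there are tame pairs $(\ba^s,\bb^s)$, which agree with $(\ba,\bb)$ in the first $s$ times, such that for all $S,S'$ and $s\to\infty$
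\begin{gather*}
\langle S|g(\ba^s,\bb^s)|S'\rangle\to\langle S|(g+x\phi g\phi')|S'\rangle,\\
\sum_T|F^s_{S,S'}(T)-F_{S,S'}(T)|\to|x|\sum_T|F_{S_1,S_1'}(T)|.
\end{gather*}
Here $\langle S|\phi=\pm\langle S_1|$ and $\phi'|S'\rangle=\pm|S_1'\rangle$. The last limit is zero if one of these two vectors vanishes.
\end{lemma}

\begin{proof}
Consider a move of the first kind. Take a large $s=4^l$ with $l$ even, and put $K=k_s=4s$ and $y=\eta_s^{-1/2}$. Define $\ba^s$ by adding $xy$ to $h_{K-i}(\ba)$, and $\bb^s$ by adding $y$ to $h_{K-j}(\bb)$. All other $h_k$ are kept. The times with index less than $K-\max(i,j)$ do not change. We split the diagrams $T$ according to their rank $r$.

If $r<s$, then $T,S,S'\in\mathcal M_{[-s,s]}$ by \eqref{record}. The determinants involve only $h_k$ with $k\le2s$, so $F^s_{S,S'}(T)=F_{S,S'}(T)$.

If $r>s$, then $\log y\le(r!)^2/(2r^2)$. By \eqref{est}, the total contribution of these $T$ to both $F^s$ and $F$ tends to zero in absolute value.

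If $r=s$, then $T=T_1\cup\{K\}$, where $T_1$ is an arbitrary diagram of rank less than $s$, and $\rho(T)=y^{-2}\rho(T_1)$. In the first determinant of \eqref{JT} only the entry in row $K$ and column $i$ changes, and this entry is present only if $i\in S$. Its cofactor has the sign $(-1)^{\#\{l\in S:\,l>i\}}$. Hence
\begin{align*}
\langle S|\gamma_+(\ba^s)|T\rangle&=\langle S|\gamma_+(\ba)|T\rangle+xy\,\langle S|\psi_i\gamma_+(\ba)|T_1\rangle,\\
\langle T|\gamma_-(\bb^s)|S'\rangle&=\langle T|\gamma_-(\bb)|S'\rangle+y\,\langle T_1|\gamma_-(\bb)\psi_j^*|S'\rangle.
\end{align*}
All four matrix elements on the right are $O(e^{Cs^2})$. Therefore
\[
F^s_{S,S'}(T)-F_{S,S'}(T)=x\,\langle S|\psi_i\gamma_+(\ba)|T_1\rangle\rho(T_1)\langle T_1|\gamma_-(\bb)\psi_j^*|S'\rangle+O(y^{-1}e^{2Cs^2}).
\]
There are at most $2^s$ such $T_1$, so the sum of the errors tends to zero. Summing the main terms, and their absolute values, gives the two limits.

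For a move of the second kind take $l$ odd, so that $K=k_s=-4s$ and $T=T_1\setminus\{K\}$. Use the second determinant of \eqref{JT}, and add $(-1)^{i+j}xy$ to $e_{i-K}(\ba)$ and $y$ to $e_{j-K}(\bb)$. For $i\notin S$ the cofactor now has the sign $(-1)^{\#\{l\notin S:\,l<i\}}$. It differs from the sign in $\langle S|\psi_i^*=\pm\langle S\cup\{i\}|$ by $(-1)^{n-i}$, where $n$ is the charge of $S$. The corresponding factor for $S'$ is $(-1)^{n-j}$. Their product is compensated by $(-1)^{i+j}$, and the rest of the argument is unchanged.
\end{proof}

In the limit, a move with indices in $J$ changes $F$ by at most $|x|\,\|F\|_J$ in the seminorm $\|\cdot\|_J$. In the seminorm $\|\cdot\|_I$, an inner move changes $F$ by at most $|x|\,\|F\|_I$, and a free move does not change it. We apply the lemma to one move after another and use $e^\epsilon-1\le2\epsilon$ for $0\le\epsilon\le1$. This gives the following.

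\begin{corollary}\label{Cseq}
Let $(\ba,\bb)$ be tame, and let finitely many moves with indices in $J$ take $g(\ba,\bb)_J$ to $X$. Then there is a sequence of tame pairs $(\ba',\bb')$, which agree with $(\ba,\bb)$ in more and more times, such that $g(\ba',\bb')_J\to X$ and $\|F'\|_J$ stays bounded. If the moves are inner or free and their cost is at most $\epsilon\le1$, we may also require $\limsup\|F'-F\|_I\le2\epsilon\|F\|_I$.
\end{corollary}

\subsection{Proof of Theorem \ref{T1}}

Let $g^\star\ne0$ satisfy \eqref{bil}. Choose intervals $I_1\subset I_2\subset\cdots$ that exhaust $\Z$ and grow by one site at a time, with $g^\star_{I_1}\ne0$. We construct tame pairs $(\ba^l,\bb^l)$ and numbers $B_l\ge1$.

Given $B_l$, let $\mathcal U_l$ be the neighbourhood provided by Lemma \ref{Lmoves} for $I_l\subset I_{l+1}$, $X=g^\star_{I_l}$ and $\epsilon=2^{-l}/B_l$. We shrink it so that its diameter is at most $2^{-l}$. We require that
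\begin{enumerate}
\item $\|F^l\|_{I_l}\le B_l$ and $g(\ba^l,\bb^l)_{I_l}\in\mathcal U_l$;
\item $\|F^{l+1}-F^l\|_{I_l}\le2^{2-l}$;
\item $(\ba^{l+1},\bb^{l+1})$ and $(\ba^l,\bb^l)$ agree in the first $l$ times.
\end{enumerate}

We start from $\ba=\bb=0$, for which $g=O$. The moves act transitively on $\mathcal C_{I_1}$, so Corollary \ref{Cseq} gives a sequence of tame pairs whose $I_1$-blocks tend to $g^\star_{I_1}$. Let $B_1$ bound the seminorms $\|\cdot\|_{I_1}$ along the \emph{whole} sequence. This fixes $\mathcal U_1$, and a sufficiently late member of the sequence satisfies (1).

Suppose that the pair number $l$ has been chosen. By (1) and Lemma \ref{Lmoves}, its $I_{l+1}$-block is taken to $g^\star_{I_{l+1}}$ by moves of cost less than $2^{-l}/B_l$. Corollary \ref{Cseq} gives an approximating sequence. Again we first choose a bound $B_{l+1}$ for the whole sequence, which fixes $\mathcal U_{l+1}$. Then a sufficiently late member satisfies (1) for $l+1$, as well as (2) and (3).

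By (3) the times stabilize to some $(\ba,\bb)$. Each $F_{S,S'}(T)$ depends on finitely many times, so $F^l_{S,S'}\to F_{S,S'}$ pointwise. By (2) this convergence holds in $\ell^1$ with respect to $T$. Hence $g(\ba,\bb)$ exists and is the entrywise limit of $g(\ba^l,\bb^l)$. By (1) this limit is $g^\star$. \qed

\begin{remark}
A KP tau-function corresponds to a decomposable vector $|W\rangle$, and $g=|W\rangle\langle0|$ satisfies \eqref{bil}. Setting $\bbt=0$ in \eqref{intro1}, we see that every non-zero KP tau-function is nested hypergeometric with $m=1$.
\end{remark}

\subsection{Semi-infinite lattice}

Call a sequence of non-zero numbers $(d_k)_{k\ge0}$ \emph{universal} if every matrix $M$ can be written as
\be\label{TDT}
M_{ij}=\sum_{k\ge0}h_{k-i}(\ba)\,d_k\,h_{k-j}(\bb),\qquad i,j\ge0,
\ee
with absolutely convergent sums. By the Cauchy--Binet formula, \eqref{TDT} is equivalent to
\[
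\tau_N[M](\bt,\bbt)=\sum_{\ell(\lambda)\le N}c_Nr_{\lambda,N}\,s_\lambda(\bt+\ba)s_\lambda(\bbt+\bb)\qquad\text{for all }N\ge1,
\]
with absolutely convergent coefficients.

Here and in Section \ref{S4} we use the following classical result; see \cite{Eid} and \cite[Theorem 26.27]{MV}.

\begin{eid}
Let $\mathcal X$ be a Fr\'echet space with an increasing fundamental sequence of seminorms $\|\cdot\|_P$. Let $\Lambda_1,\Lambda_2,\dots$ be linearly independent continuous linear forms on $\mathcal X$. Suppose that, for each $P$, the finite linear combinations of the $\Lambda_i$ that are bounded by a multiple of $\|\cdot\|_P$ form a finite-dimensional space. Then the system $\Lambda_i(x)=y_i$, $i\geq1$, has a solution for every sequence of complex numbers $y_i$.
\end{eid}

\begin{theorem}\label{T2}
A sequence $(d_k)_{k\geq0}$ is universal if and only if
\be\label{spike}
\sup_{k\ge L}\frac{|d_k|}{|d_{k-1}|+\dots+|d_{k-L}|}=\infty\qquad\text{for every }L\ge1.
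\ee
In particular, a weight \eqref{G} without zeros and poles at positive integers is universal if and only if $\re w>0$, or $\re w=0$ and $p>q$.
\end{theorem}

\begin{proof}
Suppose that the supremum equals $C<\infty$ for some $L$. The numbers $\widetilde M_i=\sum_k|h_k(\ba)h_k(\bb)d_{k+i}|$ then satisfy $\widetilde M_i\le C(\widetilde M_{i-1}+\dots+\widetilde M_{i-L})$ for $i\ge L$. So $M_{ii}$ grows at most exponentially, and $M_{ii}=i!$ cannot occur.

Now assume \eqref{spike}. Choose $0=K_0<K_1<\cdots$ with $K_{r+1}-K_r\to\infty$ such that, for each $j\ge0$,
\be\label{spike2}
|d_{K_r+j}|\ge r\sum_{0\le j'<j}|d_{K_r+j'}|\qquad\text{for infinitely many }r.
\ee
Define $\bb$ by $\sum h_k(\bb)z^k=\sum_rz^{K_r}$. Write $\alpha_k=h_k(\ba)$, with $\alpha_k=0$ for $k<0$. We must solve
\[
\alpha_0=1,\qquad\Lambda_{ij}(\alpha):=\sum_r\alpha_{K_r+j-i}\,d_{K_r+j}=M_{ij}.
\]
We do so in the Fr\'echet space of sequences with the seminorms
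\[
\|\alpha\|_P=\sum_{k\le P}|\alpha_k|+\sum_{i,j\le P}\sum_r|\alpha_{K_r+j-i}\,d_{K_r+j}|.
\]

Let $\Lambda=c\alpha_0+\sum c_{ij}\Lambda_{ij}$ be a finite combination, and let $c_{ij}$ be the last non-zero coefficient on its diagonal. Let $\delta^r$ be the unit sequence supported at $K_r+j-i$. For large $r$, only this diagonal contributes to $\Lambda(\delta^r)$ and to $\|\delta^r\|_P$. Along the values of $r$ in \eqref{spike2} we get $\Lambda(\delta^r)\sim c_{ij}d_{K_r+j}$. This proves linear independence. If $\max(i,j)>P$, we also get $\|\delta^r\|_P=o(|d_{K_r+j}|)$. So a combination bounded by a multiple of $\|\cdot\|_P$ involves only indices $i,j\le P$, and Eidelheit's theorem applies.

Finally, for a weight \eqref{G} the ratio $|d_k/d_{k-1}|=|G(k)|$ tends to infinity in the two stated cases and is bounded otherwise.
\end{proof}

\section{Matrix models}\label{S4}

In this section, we construct a one-matrix model for an arbitrary nested hypergeometric tau-function. We then find the size of the smallest model with algebraic couplings.

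\subsection{A moment problem}

Consider the entire function
\be\label{theta}
\theta(z)=\sum_{k\in\Z}e^{-z^2/2+2kz-k^2}.
\ee
It is a sum of coherent states of the kind studied in \cite{Per}. It has real Taylor coefficients and $\theta(0)>0$. The function $|\theta(z)|e^{-|z|^2/2}$ is bounded, since it does not exceed $\sum_ke^{-(\re z-k)^2}$. Moreover,
\be\label{qp}
\theta(z+\zeta)=\pm e^{\bar\zeta z+|\zeta|^2/2}\,\theta(z),\qquad\zeta\in\Z+\sqrt{-1}\,\pi\Z,
\ee
as one checks on the two generators of the lattice.

Let $\mathcal X$ be the Fr\'echet space of entire functions $A$ for which all the norms
\[
\|A\|_P=\int_\C|A(z)|\,e^{-|z|^2/2}(1+|z|)^P\,d^2z
\]
are finite. By $z^\xi$ we always mean the principal branch.

\begin{lemma}\label{Lmom}
Let $\Xi\subset[0,\infty)$ have finitely many points in each bounded interval. For arbitrary complex numbers $M(\xi,j)$, $\xi\in\Xi$, $j\in\Z_{\ge0}$, there is $A\in\mathcal X$ with $A(0)=1$ and
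\[
\frac1\pi\int_\C z^\xi\bar z^j\,A(z)\theta(\bar z)\,e^{-|z|^2}d^2z=M(\xi,j)\qquad\text{for all }\xi,j.
\]
\end{lemma}

\begin{proof}
Let $f=\sum c_{\xi j}z^\xi\bar z^j$ be a finite sum in which not all coefficients vanish. Consider the continuous linear form
\[
\Lambda(A)=cA(0)+\frac1\pi\int_\C f\,A(z)\theta(\bar z)e^{-|z|^2}d^2z .
\]
We test it on $A_\zeta(z)=e^{\bar\zeta z-|\zeta|^2/2}$, which satisfies $\|A_\zeta\|_P\le C_P(1+|\zeta|)^P$. For $\zeta$ in the lattice, a shift of the integration variable and \eqref{qp} give
\be\label{test}
\Lambda(A_\zeta)=ce^{-|\zeta|^2/2}\pm\frac1\pi\int_\C f(z+\zeta)\,\theta(\bar z)\,e^{-|z|^2}d^2z.
\ee

Let $\delta$ be the largest value of $\xi+j$ in $f$, and let $f_\delta$ be the part of $f$ of this degree. On the unit circle, $f_\delta$ is a non-trivial combination of the functions $e^{\sqrt{-1}(\delta-2j)\varphi}$. It therefore vanishes on only finitely many rays in the right half-plane. Choose a lattice point $\zeta$ with $\re\zeta>0$ and $f_\delta(\zeta)\ne0$.

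As the integer $s$ tends to infinity, $s^{-\delta}f(z+s\zeta)\to f_\delta(\zeta)$, and these functions are bounded by $C(1+|z|)^\delta$. By dominated convergence in \eqref{test} and the mean value property of $\theta$,
\[
|\Lambda(A_{s\zeta})|\sim\theta(0)\,|f_\delta(\zeta)|\,s^\delta .
\]
Thus $\Lambda\ne0$, which proves that the moments and the form $A\mapsto A(0)$ are linearly independent. If $\Lambda$ is bounded by a multiple of $\|\cdot\|_P$, then $\delta\le P$. Only finitely many pairs $(\xi,j)$ have $\xi+j\le P$, so Eidelheit's theorem applies.
\end{proof}

\subsection{One complex matrix}

Let $[d\mu(Z)]$ be the probability measure on complex $N\times N$ matrices with density proportional to $e^{-\Tr ZZ^\dagger}$. Put $C_N=\prod_{k=1}^{N-1}k!$. The eigenvalues $z_a$ of $Z$ have density proportional to $|\Delta(z)|^2\prod_a e^{-|z_a|^2}$ \cite{Gin}. By Andr\'eief's identity, any function $\Phi$ with absolutely convergent moments satisfies
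\be\label{And}
C_N\int[d\mu(Z)]\prod_{a=1}^N\Phi(z_a)=\det\left(\frac1\pi\int_\C z^i\bar z^j\,\Phi(z)\,e^{-|z|^2}d^2z\right)_{0\le i,j<N}.
\ee

Fix positive numbers $\omega_1,\dots,\omega_m$ such that $1,\omega_1,\dots,\omega_m$ are linearly independent over $\mathbb Q$. For instance, one can take square roots of distinct primes. We put $\Tr Z^\omega=\sum_az_a^\omega$.

We state the result for the charge $n=N$. This is no restriction, since replacing all $G_j(z)$ by $G_j(z+n-N)$ changes the charge from $n$ to $N$, up to a constant factor.

\begin{theorem}\label{T3}
{\rm(i)} For any $m$, any signs $\sigma$ and any diagonal elements $O_0,\dots,O_m$, there is an entire function $A\in\mathcal X$ such that for all $N\ge1$
\be\label{one}
\tau_N^{[N]}=C_N\int[d\mu(Z)]\det A(Z)\det\theta(Z^\dagger)\exp\sum_{k\ge1}\Tr\Big(t_{m+1,k}Z^k+\sum_{j=1}^mt_{j,k}Z^{k\omega_j}+t_{0,k}Z^{\dagger k}\Big).
\ee

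{\rm(ii)} For any tau-function \eqref{tau} with $\tau_0(0,0)=1$ there is $A\in\mathcal X$ such that, for all $N\ge1$, the terms of $\tau_N$ with $\ell(\mu),\ell(\nu)\le N$ add up to
\[
C_N\int[d\mu(Z)]\det A(Z)\det\theta(Z^\dagger)\exp\sum_{k\ge1}\Tr\big(t_kZ^k+\bar t_kZ^{\dagger k}\big).
\]

In both cases each coefficient of the expansion in the times is an absolutely convergent integral.
\end{theorem}

\begin{proof}
For (i) put $D_j=\operatorname{diag}(d^{(j)}_0,d^{(j)}_1,\dots)$. By \eqref{JT} and \eqref{rho}, the $N\times N$ minors of $\Gamma_\pm$ and $D_j$ are the matrix elements of $\gamma_\pm$ and $O_j$ between the states $|\lambda,N\rangle$ with $\ell(\lambda)\le N$. The Cauchy--Binet formula therefore gives $\tau_N^{[N]}=\tau_N[M](\bt_{m+1},\bt_0)$, where
\[
M=D_m\Gamma_{\sigma_m}(\bt_m)D_{m-1}\cdots\Gamma_{\sigma_1}(\bt_1)D_0=\sum_{{\bf l}\in\Z_{\ge0}^m}h_{l_1}(\bt_1)\cdots h_{l_m}(\bt_m)\,M^{\bf l}.
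\]
Here $M^{\bf l}=D_m\Sigma_{\sigma_m}^{l_m}D_{m-1}\cdots\Sigma_{\sigma_1}^{l_1}D_0$ is a numerical matrix, $\Sigma_+=(\delta_{i+1,j})_{i,j\geq0}$, and $\Sigma_-$ is the transpose of $\Sigma_+$.

The numbers $\xi=i+l_1\omega_1+\dots+l_m\omega_m$ with $i,l_1,\dots,l_m\in\Z_{\ge0}$ are pairwise distinct. They form a set $\Xi$ as in Lemma \ref{Lmom}. Let $A$ solve the moment problem with $M(\xi,j)=M^{\bf l}_{ij}$.

By Schur triangularization, the integrand of \eqref{one} is $\prod_a\Phi(z_a)$, where
\[
\Phi(z)=A(z)\theta(\bar z)\Big(\sum_lh_l(\bt_{m+1})z^l\Big)\prod_{j=1}^m\Big(\sum_lh_l(\bt_j)z^{l\omega_j}\Big)\Big(\sum_lh_l(\bt_0)\bar z^l\Big).
\]
By the choice of $A$, the moment matrix of $\Phi$ is $\Gamma_+(\bt_{m+1})M\Gamma_-(\bt_0)$. Now \eqref{one} follows from \eqref{And} and \eqref{semi}. The integrals converge absolutely because $A\in\mathcal X$ and $|\theta|e^{-|z|^2/2}$ is bounded.

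For (ii) repeat the argument with $\Xi=\Z_{\ge0}$ and $M_{ij}=\langle0|\psi_i^*g\psi_j|0\rangle$.
\end{proof}

\begin{remark}
The moment problem is linear in $A$. If the moments are formal series in some parameters, it can be solved coefficient by coefficient. So part {\rm(ii)} also applies to the full sum \eqref{nest}, divided by the value of $\tau_0^{m,\sigma}$ at $\bt_0=\bt_{m+1}=0$. In this case $A$ is a formal series in $\bt_1,\dots,\bt_m$. When $\bt_0$ and $\bt_{m+1}$ are Miwa variables of $N\times N$ matrices, no term is then omitted.
\end{remark}

\begin{remark}
The choice of $\theta$ matters. Suppose that it is replaced by a function $B$ satisfying a non-trivial equation $\sum c_{ij}\partial_z^i(z^jB)=0$, such as the exponential of a polynomial. Integration by parts, when legitimate, then gives the constraint $\sum c_{ij}M_{ij}=0$ for every $A$.
\end{remark}

\subsection{Shortest chains}

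\begin{definition}
An \emph{algebraic model with $D$ variables} for a series $\tau$ is a representation
\[
\tau=\Big\langle\exp\sum_{j,k}t_{j,k}R_{j,k}\Big\rangle,
\]
where $R_{j,k}$ are rational functions of $D$ variables and $\langle\,\cdot\,\rangle$ is any linear form on the algebra they generate.
\end{definition}

When all $O_j\ne1$, the eigenvalue integrals of \cite{A} are algebraic models. A unitary $N\times N$ matrix contributes $N$ variables. A complex or normal one contributes $2N$, namely the eigenvalues and their conjugates.

Fix bounds $N_0,\dots,N_m\ge1$ and put $N_{-1}=N_{m+1}=0$. Only terms with $\lambda_{j^-}\subset\lambda_{j^+}$ contribute to \eqref{nest}. Lowering some bounds without changing the sum, we may assume that $N_{j^-}\le N_{j^+}$ for all $j$. Put
\begin{gather*}
L_j=\max(N_{j-1},N_j)=N_{j^+},\qquad K_j(z)=\sum_{k\ge0}d^{(j)}_{n-N_j+k}z^k,\\
\mathcal K_j(X,Y)=\sum_{\ell(\lambda)\le N_j}c^{(j)}_nr^{(j)}_{\lambda,n}\,s_\lambda(X)s_\lambda(Y).
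\end{gather*}
For $N_j\times N_j$ matrices with eigenvalues $x_a$ and $y_b$, the kernel $\mathcal K_j$ is proportional to $\det\big(K_j(x_ay_b)\big)/(\Delta(x)\Delta(y))$.

\begin{theorem}\label{T4}
{\rm(i)} For arbitrary diagonal elements,
\be\label{chain}
\tau_n^{[{\bf N}]}=\int\prod_{j=0}^{m+1}[dU_j]\ \prod_{j=0}^m\mathcal K_j(U_{j+1},U_j^\dagger)\ \exp\sum_{j=0}^{m+1}\sum_{k\ge1}t_{j,k}\Tr U_j^{-\sigma_jk},
\ee
where $U_j\in U(L_j)$, the Haar measures are normalized, and the series are integrated term by term. This is an algebraic model with $\sum_jL_j$ variables.

{\rm(ii)} If none of the series $K_j(z)$ is rational, then every algebraic model for $\tau_n^{[{\bf N}]}$ has at least $\sum_jL_j$ variables. In particular, the minimal number of variables for $\tau_n^{[N]}$ is $(m+2)N$.
\end{theorem}

\begin{proof}
By the Cauchy formula and the orthogonality of characters,
\[
\int_{U(L)}[dU]\,s_\mu(U)s_\lambda(U^\dagger)\,e^{\sum t_k\Tr U^k}=s_{\lambda/\mu}(\bt)\qquad\text{for }\ell(\lambda),\ell(\mu)\le L.
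\]
We apply this to each $U_j$, or to $U_j^\dagger$ if $\sigma_j=+$, and obtain (i).

For (ii), let $x_j=(x_{j,1},\dots,x_{j,L_j})$ be the eigenvalues of $U_j^{-\sigma_j}$. Let $\mathcal E$ be the linear form defined by \eqref{chain} on polynomials that are symmetric in each set $x_j$. The Weyl character formula gives
\be\label{E}
\mathcal E(f)=\sum_{\lambda_0,\dots,\lambda_m}\prod_{j=0}^mc_n^{(j)}r^{(j)}_{\lambda_j,n}\ \Big[\prod_{j=0}^{m+1}x_j^{\lambda_{j^+}+\delta_j}\Big]\ f\prod_{j=0}^{m+1}\det\big(x_{j,a}^{\lambda_{j^-,b}+L_j-b}\big)_{a,b=1}^{L_j}.
\ee
Here $\ell(\lambda_j)\le N_j$, $\delta_j=(L_j-1,\dots,0)$, and the square brackets extract a coefficient.

Suppose that there is an algebraic model with fewer than $\sum L_j$ variables. Its functions $R_{j,k}$ with $k\le L_j$ satisfy a non-trivial polynomial relation. The same polynomial in the derivatives $\partial/\partial t_{j,k}$ annihilates $\tau_n^{[{\bf N}]}$. The first $L_j$ power sums of $x_j$ are algebraically independent. Hence there is a polynomial $Q\ne0$, symmetric in each $x_j$, such that $\mathcal E(Qf)=0$ for all $f$. We will construct $f$ for which this fails.

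\smallskip
\emph{Choice of $f$.} Put
\[
\widetilde Q=Q\prod_{j=0}^{m+1}\ \prod_{N_{j^-}<a<b\le L_j}(1-x_{j,b}/x_{j,a}),
\]
and fix a monomial $\prod_j x_j^{\alpha_j}$ that occurs in $\widetilde Q$. Order the pairs $(j,a)$ with $0\le j\le m$ and $1\le a\le N_j$ linearly, so that $(j,a+1)\prec(j,a)$ and $(j^-,a)\prec(j^+,a)$ whenever both pairs exist. This is possible because these conditions contain no cycle.

Choose positive integers $H_{j,a}$ that are \emph{sparse}: each exceeds a large constant times one plus the sum of the preceding ones. Put $H_{j,a}=0$ for all other pairs. Below, $O(1)$ denotes a bound independent of $H$. A linear combination of the positive $H_{j,a}$ with bounded integer coefficients is $O(1)$ only if it is trivial. Take
\[
f=\prod_{j=0}^{m+1}\ \sum_{\pi\in S_{L_j}}x_j^{\pi(\kappa_j)},\qquad\kappa_{j,a}=H_{j^+,a}-H_{j^-,a}-\alpha_{j,a}>0.
\]

\smallskip
\emph{Contributing partitions.} Pad all partitions with zeros to a common length. Consider a non-zero term of \eqref{E} for $Qf$. Up to $O(1)$, the parts of $\lambda_j$ are obtained from the parts of $\lambda_{j-1}$ by adding the increments $H_{j,a}-H_{j-1,a}$ in some order, each increment being used once.

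Follow one part from $\lambda_{-1}=\emptyset$ to $\lambda_{m+1}=\emptyset$, and let $a_j$ label the increment that it receives at step $j$. Then
\[
\sum_{j=0}^{m+1}(H_{j,a_j}-H_{j-1,a_j})=\sum_{j=0}^m(H_{j,a_j}-H_{j,a_{j+1}})=O(1).
\]
By sparseness $H_{j,a_j}=H_{j,a_{j+1}}$ for all $j$. The partial sums telescope, so this part of $\lambda_j$ equals $H_{j,a_j}+O(1)$. As the part varies, $a_j$ takes each value once. Therefore
\[
\lambda_{j,a}=H_{j,a}+\beta_{j,a},\qquad\beta_{j,a}=O(1),\qquad\beta_{j,a}=0\ \text{ for }a>N_j.
\]

\smallskip
\emph{Their coefficients.} For such partitions, matching the exponent of $x_{j,a}$ in \eqref{E} requires
\[
H_{j^+,a}=H_{j^-,b}+H_{j^+,c}-H_{j^-,c}+O(1),
\]
where $b$ comes from the determinant and $c$ from $\pi$. This forces $c=a$. It also forces $b=a$ if $a\le N_{j^-}$, and $b>N_{j^-}$ otherwise.

So only the identity permutation contributes to $f$. The contributing terms of the $j$-th determinant add up to
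\[
x_j^{\lambda_{j^-}+\delta_j}\prod_{N_{j^-}<a<b\le L_j}(1-x_{j,b}/x_{j,a}).
\]
Using $r_{\lambda,n}=\prod_ad_{n-a+\lambda_a}/d_{n-a}$, we find that, up to a non-zero factor,
\be\label{final}
\mathcal E(Qf)=\sum_\beta C_\beta\prod_{j=0}^m\prod_{a=1}^{N_j}d^{(j)}_{n-a+H_{j,a}+\beta_{j,a}},\qquad C_\beta=\Big[\prod_jx_j^{\alpha_j+\beta_{j^+}-\beta_{j^-}}\Big]\widetilde Q.
\ee
The array $C_\beta$ does not depend on $H$, and $C_0\ne0$. It has finite support, because $\beta_{-1}=0$ and the differences $\beta_j-\beta_{j-1}$ are bounded.

\smallskip
\emph{Choice of $H$.} Since $K_j$ is not rational, any non-trivial finite combination $\sum_b\chi_bd^{(j)}_{H+b}$ is non-zero for infinitely many positive $H$. We choose the $H_{j,a}$ one at a time, in the order $\prec$. At each step we take $H_{j,a}$ large enough for sparseness, and such that summation over $\beta_{j,a}$ in \eqref{final} leaves a non-zero array in the remaining indices. After the last step $\mathcal E(Qf)\ne0$, a contradiction.
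\end{proof}

The hypothesis of (ii) holds if every $|G_j(k)|$ tends to $0$ or $\infty$ as $k\to+\infty$. For a weight \eqref{G} this is the case whenever $\re w\ne0$ or $p\ne q$. The hypothesis cannot be omitted, since for $m=0$ and $G=1$ one unitary matrix suffices. We have not determined the minimum in the degenerate cases.

\begin{remark}
Theorem \ref{T4} shows in what sense \eqref{one} is optimal. Already for $m=0$ one needs $2N$ variables. So a single Hermitian or unitary $N\times N$ matrix, with the times coupled to traces of its powers, is not enough. For $m\geq1$ and weights as in {\rm(ii)}, the exponents $\omega_j$ cannot all be rational, since \eqref{one} would then be an algebraic model with $2N$ variables.
\end{remark}

\section{Examples}\label{S5}

In this section, we apply the general results to the weights that appear in enumerative geometry.

\subsection{Hurwitz numbers ($m=0$)}

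By Theorem \ref{T2}, every semi-infinite tau-function \eqref{semi} is a shift of the truncated generating function of double Hurwitz numbers, $G=e^{wz}$ with $\re w>0$. The same holds for dessins d'enfants, where $d_k=k!$, and for every non-constant polynomial weight without zeros at positive integers. It fails for monotone Hurwitz numbers, $G=1/(1+vz)$.

On the full lattice the Hurwitz weight is not universal. Indeed, $r_{\lambda,n}=e^{wn|\lambda|}r_{\lambda,0}$, so for $\re w>0$ any shift satisfies
\[
|\tau_n(0,0)/c_n|\le\sum_\lambda|r_{\lambda,0}\,s_\lambda(\ba)s_\lambda(\bb)|<\infty\qquad\text{for all }n\le0.
\]
If $\re w\le0$, the same bound holds for all $n\ge0$. On the other hand, for diagonal $g$ the numbers $\tau_n(0,0)$ with $n\neq0$ can take any non-zero values.

\subsection{Fully simple hypermaps ($m=1$)}

Here $n=0$, $\sigma_1=+$ and $G_0=G_1^{-1}=1+z/N$. Up to constant factors,
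\[
K_0(z)=\sum_kk!\,(z/N)^k,\qquad K_1(z)=e^{Nz}.
\]
Neither series is rational, so an algebraic model needs $3N$ variables. The general chain of \cite{A} has $4N$. The simplified model of \cite[Section 5.2]{A}, with one complex and one unitary matrix, has $3N$ and is therefore minimal.

\subsection{Rational weights}

Let $n=0$ and let $G_j$ be of the form \eqref{G} with $w=0$ and degrees $p_j\ne q_j$. For the common bound $N$, the kernels in \eqref{chain} are built from the classical series
\[
K_j(z)\propto{}_{p_j+1}F_{q_j}\left(\begin{matrix}1,\ 1-N+1/u_1,\ \dots,\ 1-N+1/u_{p_j}\\ 1-N+1/v_1,\ \dots,\ 1-N+1/v_{q_j}\end{matrix}\ \middle|\ \frac{\prod u_i}{\prod v_i}\,z\right).
\]
The chain of \cite{A} requires $1/u_i$ and $1/v_i$ to be integers not less than $N$, and has at least $2N\sum_j(p_j+q_j)$ variables. The minimal algebraic model has $(m+2)N$ variables, and the integral \eqref{one} has $2N$. The last two exist for all complex parameters such that the $G_j$ have no zeros or poles at integers greater than $-N$. For generic fixed parameters they give the full tau-function in the limit $N\to\infty$.

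\begin{thebibliography}{KMMM}

\bibitem[Ale]{A} A.~Alexandrov, \emph{Matrix models for the nested hypergeometric tau-functions}, arXiv:2304.03051.

\bibitem[AZ]{AZ} A.~Alexandrov and A.~Zabrodin, \emph{Free fermions and tau-functions}, J. Geom. Phys. 67 (2013), 37--80.

\bibitem[AC]{AC} J.~Ambj{\o}rn and L.~Chekhov, \emph{The matrix model for hypergeometric Hurwitz numbers}, arXiv:1409.3553.

\bibitem[BH]{BH} M.~Bertola and J.~Harnad, \emph{Rationally weighted Hurwitz numbers, Meijer $G$-functions and matrix integrals}, arXiv:1904.03770.

\bibitem[Bir]{Bir} G.~D.~Birkhoff, \emph{D\'emonstration d'un th\'eor\`eme \'el\'ementaire sur les fonctions enti\`eres}, C. R. Acad. Sci. Paris 189 (1929), 473--475.

\bibitem[Boa]{Boas} R.~P.~Boas, \emph{The Stieltjes moment problem for functions of bounded variation}, Bull. Amer. Math. Soc. 45 (1939), 399--404.

\bibitem[Eid]{Eid} M.~Eidelheit, \emph{Zur Theorie der Systeme linearer Gleichungen}, Studia Math. 6 (1936), 139--148.

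\bibitem[Gin]{Gin} J.~Ginibre, \emph{Statistical ensembles of complex, quaternion, and real matrices}, J. Math. Phys. 6 (1965), 440--449.

\bibitem[GPH]{GPH} M.~Guay-Paquet and J.~Harnad, \emph{2D Toda $\tau$-functions as combinatorial generating functions}, arXiv:1405.6303.

\bibitem[KMMM]{KMMM} S.~Kharchev, A.~Marshakov, A.~Mironov and A.~Morozov, \emph{Generalized Kazakov--Migdal--Kontsevich model: group theory aspects}, Internat. J. Modern Phys. A 10 (1995), 2015--2052.

\bibitem[LWYZ]{LWYZ} F.~Liu, R.~Wang, J.~Yang and W.-Z.~Zhao, \emph{Calogero--Sutherland-type quantum systems, generalized hypergeometric functions and superintegrability for integral chains}, arXiv:2502.18921.

\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[MV]{MV} R.~Meise and D.~Vogt, \emph{Introduction to Functional Analysis}, Oxford University Press, 1997.

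\bibitem[MMM+]{MMM} A.~Mironov, V.~Mishnyakov, A.~Morozov, A.~Popolitov, R.~Wang and W.-Z.~Zhao, \emph{Interpolating matrix models for WLZZ series}, arXiv:2301.04107.

\bibitem[Oko]{O} A.~Okounkov, \emph{Toda equations for Hurwitz numbers}, Math. Res. Lett. 7 (2000), 447--453.

\bibitem[Orl]{Orlov} A.~Yu.~Orlov, \emph{Tau functions and matrix integrals}, arXiv:math-ph/0210012.

\bibitem[OS]{OS} A.~Yu.~Orlov and D.~M.~Scherbin, \emph{Multivariate hypergeometric functions as tau functions of Toda lattice and Kadomtsev--Petviashvili equation}, arXiv:math-ph/0003011.

\bibitem[OSh]{OSh} A.~Yu.~Orlov and T.~Shiota, \emph{Schur function expansion for normal matrix model and associated discrete matrix models}, arXiv:math-ph/0501017.

\bibitem[Per]{Per} A.~M.~Perelomov, \emph{On the completeness of a system of coherent states}, Theoret. and Math. Phys. 6 (1971), 156--164.

\bibitem[Tak]{Tak} K.~Takasaki, \emph{Initial value problem for the Toda lattice hierarchy}, Adv. Stud. Pure Math. 4 (1984), 139--163.

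\end{thebibliography}

\end{document}
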